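\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\simone}{\stackrel 1\sim}

\begin{document}
\title{Short proofs of the laws of large numbers for tree lengths and the site frequency spectrum of dust-free $\Lambda$-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diehl and Kersting proved laws of large numbers for the total length and the external length of every $\Lambda$-coalescent without dust. Under regular variation with exponent 1 they also treated the internal length and the lengths of given order, which govern the site frequency spectrum. We give short, self-contained proofs of all four theorems. The first three follow from Dynkin's formula for explicit functions of the current state, and the fourth follows from the third by deleting leaves at random. For the external length we obtain convergence in $L_1$ rather than in probability.
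\end{abstract}

\section{Introduction and main results}

The $\Lambda$-coalescents of Pitman \cite{Pi} and Sagitov \cite{Sa} describe genealogies in which several ancestral lines may merge at once. Let $\Lambda\neq 0$ be a finite measure on $[0,1]$. The $n$-coalescent starts from $n$ lines, and while $b$ lines are present, any $k\ge 2$ given ones merge at rate
\[ \lambda_{b,k}:=\int_{[0,1]}p^{k-2}(1-p)^{b-k}\,\Lambda(dp)\ . \]
The result is a tree with leaves $1,\ldots,n$ and a root at some time $\tilde\tau_n$. These trees are exchangeable and consistent: any $m$ given leaves span an $m$-coalescent. We write $N_n(t)$ for the number of lines at time $t$, and $\widehat N_{n,a}(t)$ for the number of those of order $a$, that is, ancestral to exactly $a$ leaves. Lines of order 1 are called external and the others internal.

With $b$ lines present, some $k$ of them merge at rate $q_{b,k}:=\binom bk\lambda_{b,k}$. The jump rate and the rate of decrease of $N_n$ are
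\[ \lambda(b):=\sum_{k=2}^b q_{b,k}\qquad\text{and}\qquad \mu(b):=\sum_{k=2}^b(k-1)q_{b,k}\ . \]
The second sequence is interpolated by
\begin{equation}\label{mu}
\mu(x)=\int_{[0,1]}\big(xp-1+(1-p)^x\big)\,\frac{\Lambda(dp)}{p^2}\ ,\quad x\ge2\ ,
\end{equation}
where an atom at $0$ contributes $\Lambda(\{0\})x(x-1)/2$. \emph{Throughout the paper the coalescent has no dust component}, which means that
\[ \int_{[0,1]}\frac{\Lambda(dp)}p=\infty\ . \]

We consider the total length, the length of order $a$, and the external and internal lengths,
\[ \ell_n:=\int_0^{\tilde\tau_n}N_n(t)\,dt\ ,\quad \widehat\ell_{n,a}:=\int_0^{\tilde\tau_n}\widehat N_{n,a}(t)\,dt\ ,\quad \widehat\ell_n:=\widehat\ell_{n,1}\ ,\quad \check\ell_n:=\ell_n-\widehat\ell_n\ . \]
In the infinite sites model with mutation rate $\theta$, the number of segregating sites and the number of mutations shared by exactly $a$ individuals are, given the tree, Poisson with means $\theta\ell_n$ and $\theta\widehat\ell_{n,a}$.

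\paragraph{Notation.} We write $A_n\simone c_n$ if $\E|A_n/c_n-1|\to0$ as $n\to\infty$. Constants in $O$-terms depend only on $\Lambda$ and on the sequences under consideration, never on the state of the coalescent or the size of a merger.

\medskip
The following four theorems are due to Diehl and Kersting \cite{DK}, apart from the mode of convergence in Theorem \ref{T2}. Our contribution lies in their proofs.

\begin{Theorem}\label{T1}
Every $\Lambda$-coalescent without dust satisfies
\[ \ell_n\simone\int_2^n\frac x{\mu(x)}\,dx\ . \]
\end{Theorem}

\noindent
This had been conjectured by Berestycki, Berestycki and Limic \cite{BBL14}, who obtained convergence in probability for coalescents coming down from infinity; see also Limic \cite{Li}. The Kingman and Bolthausen-Sznitman cases go back to Watterson \cite{Wat} and Drmota et al \cite{Dr}.

\begin{Theorem}\label{T2}
Every $\Lambda$-coalescent without dust satisfies
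\[ \widehat\ell_n\simone\frac{n^2}{\mu(n)}\ . \]
\end{Theorem}

\noindent
In this generality \cite{DK} gives convergence in probability. Under additional assumptions on $\Lambda$, moment asymptotics were found earlier by Dhersin and M\"ohle \cite{DM} and Yuan \cite{Yu}, among others.

\paragraph{Definition.} {\em As in \cite{DK}, the coalescent is said to be regularly varying with exponent $\alpha$ if $\Lambda(\{0\})=0$ and, for some function $L$ slowly varying at infinity,
\[ \int_{(y,1]}\frac{\Lambda(dp)}{p^2}\sim y^{-\alpha}L(1/y)\quad\text{as }y\to0\ . \]
We then put $L^*(x):=\int_1^x L(y)\,y^{-1}\,dy$.}

\begin{Theorem}\label{T3}
A dust-free coalescent which is regularly varying with exponent $1$ satisfies
\[ \check\ell_n\simone\int_2^n\Big(\frac x{\mu(x)}-\frac n{\mu(n)}\Big)\,dx\sim\frac{nL(n)}{L^*(n)^2}\ . \]
\end{Theorem}

\begin{Theorem}\label{T4}
Under the assumptions of Theorem \ref{T3},
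\[ \widehat\ell_{n,1}\simone\frac n{L^*(n)}\qquad\text{and}\qquad \widehat\ell_{n,a}\simone\frac1{a(a-1)}\,\frac{nL(n)}{L^*(n)^2}\quad\text{for each }a\ge2\ . \]
\end{Theorem}

\noindent
The Bolthausen-Sznitman coalescent has $L\equiv1$. Its internal length was studied in \cite{KPS} and its allele frequency spectrum in \cite{BG}. For this particular coalescent, Kersting, Siri-J\'egousse and Wences \cite{KSW} reproved and sharpened Theorem \ref{T4} by means of random recursive trees.

\medskip
We now describe the method. The proofs in \cite{DK}, surveyed in \cite{KW}, stop the embedded jump chain at suitably constructed levels, truncate its large jumps, and compare random sums with integrals. For Theorems \ref{T2} to \ref{T4} they also compute the conditional survival probabilities of single branches and of pairs of branches. We need none of these steps. Instead we guess the expected remaining length $F$ as a function of the current state, and apply Dynkin's formula to $F$ and $F^2$ all the way to the root. The guess is verified by a first order expansion in the relative size $k/b$ of a merger. The remainder has order $(k/b)^2$, and $\sum_k q_{b,k}(k/b)^2$ is bounded, so large mergers are covered by the same estimate as small ones. Theorem \ref{T4} is deduced from Theorem \ref{T3} and consistency, with no further computation involving the rates.

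Several ingredients have predecessors. Martingales of this type were used for $\Lambda$-coalescents in \cite{BBL10,Li}. In particular, a remark following the conjecture in \cite{BBL14} points out that $\int_2^b x\,dx/\mu(x)$ yields a submartingale, and hence an upper bound for $\E[\ell_n]$. Our proof of Theorem \ref{T1} adds the matching estimate for the drift and a bound for the variance. Identity \eqref{step} below is the discrete form of a relation between $\lambda$ and $\mu$ found in \cite{DK}. The bound on $\sum_k q_{b,k}(k/b)^2$ and the calculation in Lemma \ref{L2} also occur there. Recovering a frequency spectrum from the dependence on the sample size is the idea of the Tauberian arguments in \cite{GHP,BBL14}. No result of these papers is assumed.

Section 2 collects facts on the rates, and Section 3 contains a general law of large numbers. Sections 4 to 7 treat the four theorems in turn. Theorem \ref{T1} needs only Lemma \ref{L1} and Section 3.

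\section{The rate functions}

For real $x\ge2$ let
\[ \kappa(x):=\frac{\mu(x)}x\ ,\qquad u(x):=\frac1{\kappa(x)}\ , \]
and put $u(1):=0$. We call a positive sequence $h(b)$, $b\ge2$, \emph{tame} if $h(b-1)/h(b)=1+O(1/b)$. Products and quotients of tame sequences are tame. Summing the increments of $\log h$, we see that a tame sequence satisfies
\begin{equation}\label{tame}
h(j)=h(b)\exp\Big(O\Big(\frac{b-j}b\Big)\Big)\qquad\text{for }\ \max(2,b/2)\le j\le b\ .
\end{equation}

\begin{Lemma}\label{L1}
{\em (i)} We have $\sum_k q_{b,k}(k/b)^2=O(1)$ and $\sum_k q_{b,k}\,k/b\le2\kappa(b)$.

{\em (ii)} The function $u$ decreases to $0$ on $[2,\infty)$, and for integers $b\ge3$
\begin{equation}\label{step}
\kappa(b)-\kappa(b-1)=\frac{\lambda(b)}{b(b-1)}\ ,\quad\text{equivalently}\quad u(b-1)-u(b)=\frac{\lambda(b)}{\mu(b)\mu(b-1)}\ .
\end{equation}

{\em (iii)} The sequence $(b-1)u(b)$ is non-decreasing, and $\lambda$, $\mu$, $u$ are tame.
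\end{Lemma}

\begin{proof}
(i) The second factorial moment of the binomial distribution gives $\sum_k k(k-1)q_{b,k}=b(b-1)\Lambda([0,1])$. Now use $k\le2(k-1)$.

(ii) By concavity, $(1-(1-p)^x)/x$ decreases to $0$ as $x\to\infty$. Hence \eqref{mu} and monotone convergence show that $\kappa(x)$ increases to $\int p^{-1}\Lambda(dp)=\infty$.

Next, ignore one of $b$ lines. A merger of $k$ lines involves this line with probability $k/b$, and then appears as a merger of only $k-1$ lines. By consistency,
\[ \lambda(b-1)=\lambda(b)-\frac2b\,q_{b,2}\ ,\qquad \mu(b-1)=\mu(b)-\sum_k\frac kb\,q_{b,k}=\mu(b)-\frac{\mu(b)+\lambda(b)}b\ . \]
Dividing the second equation by $b-1$ gives \eqref{step}.

(iii) The first equation shows $1-\frac2b\le\lambda(b-1)/\lambda(b)\le1$. Since $\lambda\le\mu$, \eqref{step} shows $\frac{b-2}{b-1}\le\kappa(b-1)/\kappa(b)\le1$. The claims follow.
\end{proof}

The next lemma is needed only for Theorems \ref{T3} and \ref{T4}. We use these standard facts on a slowly varying function $L$, see \cite[Sections 1.2 and 1.5]{BGT}.
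\begin{itemize}
\item $L(cx)/L(x)\to1$ locally uniformly in $c>0$, and $L^*$ is slowly varying.
\item For $\delta>0$ and all large $x,y$ we have $L(y)/L(x)\le2\max\{(y/x)^\delta,(x/y)^\delta\}$ (Potter).
\item For $\beta>-1$ we have $\sum_{j\le b}j^\beta L(j)\sim b^{\beta+1}L(b)/(\beta+1)$ (Karamata).
\end{itemize}

\begin{Lemma}\label{L2}
If the coalescent is regularly varying with exponent $1\le\alpha<2$, then $\lambda(b)\sim\Gamma(2-\alpha)b^\alpha L(b)$. For $\alpha=1$, moreover, $\kappa(b)\sim L^*(b)$.
\end{Lemma}

\begin{proof}
Define $L_1\sim L$ by $\int_{(y,1]}p^{-2}\Lambda(dp)=y^{-\alpha}L_1(1/y)$. A binomial variable with parameters $b,p$ is at least 2 with probability $b(b-1)\int_0^p y(1-y)^{b-2}\,dy$. Fubini's theorem and the substitution $y=z/b$ give
\[ \lambda(b)=(b-1)b^{\alpha-1}L_1(b)\int_0^b z^{1-\alpha}\Big(1-\frac zb\Big)^{b-2}\frac{L_1(b/z)}{L_1(b)}\,dz\ . \]
Let $0<\delta<2-\alpha$. By Potter's bound and the local boundedness of $L_1$ on $[1,\infty)$, the integrand is $O(z^{1-\alpha}e^{-z/2}(z^\delta+z^{-\delta}))$ for large $b$. So the integral tends to $\Gamma(2-\alpha)$. For $\alpha=1$, \eqref{step} now yields
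\[ \kappa(b)-\kappa(b-1)\sim L(b)/b\sim L^*(b)-L^*(b-1)\ , \]
and we may sum this relation because $\kappa(b)\to\infty$.
\end{proof}

\section{A general law of large numbers}

The pair $\xi_n(t):=(N_n(t),\widehat N_{n,1}(t))$ is a Markov chain which starts in $(n,n)$ and is absorbed in $(1,0)$. From a state $(b,y)$ it jumps at rate $q_{b,k}$ to $(b',y')$. Here, and in all that follows,
\[ b':=b-k+1\ , \]
and $y'$ counts the external lines which are not among $k$ lines chosen uniformly at random. Let $\E_k$ be the expectation over this choice. For a function $F$ of the state put
\begin{align*}
\D F(b,y)&:=\sum_{k=2}^b q_{b,k}\,\E_k\big[F(b,y)-F(b',y')\big]\ ,\\
\V F(b,y)&:=\sum_{k=2}^b q_{b,k}\,\E_k\big[(F(b,y)-F(b',y'))^2\big]\ .
\end{align*}
Thus $-\D$ is the generator, and $\D(F^2)=2F\,\D F-\V F$. We abbreviate
\[ I_n(g):=\E\int_0^{\tilde\tau_n}g(\xi_n(t))\,dt\ . \]
Since only finitely many states are accessible, $F(\xi_n(t))+\int_0^t\D F(\xi_n(s))\,ds$ is an $L_2$-bounded martingale with predictable quadratic variation $\int_0^t\V F(\xi_n(s))\,ds$. For $F(1,0)=0$ this gives
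\begin{equation}\label{dynkin}
I_n(\D F)=F(n,n)\ ,\qquad \E\Big[\Big(\int_0^{\tilde\tau_n}\D F(\xi_n(t))\,dt-F(n,n)\Big)^2\Big]=I_n(\V F)\ .
\end{equation}

\begin{Proposition}\label{P1}
Let $f,F\ge0$ be functions of the state with $F(1,0)=0$, and put $F_n:=F(n,n)$. Let $B_\varepsilon$ be the set of states with $b\ge2$ in which at least one of the inequalities
\[ |\D F-f|\le\varepsilon f\ ,\qquad \V F\le\varepsilon f\,(F+1) \]
fails. Suppose that $B_\varepsilon$ is finite for every $\varepsilon>0$, and that either
\begin{itemize}
\item[{\em (a)}] $F_n\to\infty$, or
\item[{\em (b)}] $\liminf_n F_n>0$, and $\Prob(\xi_n\text{ visits }B_\varepsilon)\to0$ for every $\varepsilon>0$.
\end{itemize}
Then $\int_0^{\tilde\tau_n}f(\xi_n(t))\,dt\simone F_n$.
\end{Proposition}

\begin{proof}
Fix $\varepsilon\le1/3$. Each state is visited at most once, with mean holding time $1/\lambda(b)$. So in both cases the finite set $B_\varepsilon$ contributes $o(F_n)$ to $I_n(g)$, for any fixed function $g$. Outside $B_\varepsilon$ we have $f\le2\D F$ and
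\[ \D(F^2+2F)=2(F+1)\D F-\V F\ge(2-3\varepsilon)f\,(F+1)\ge f\,(F+1)\ . \]
The first formula in \eqref{dynkin}, applied to $F$ and to $F^2+2F$, therefore gives
\[ I_n(|\D F-f|)\le2\varepsilon F_n+o(F_n)\ ,\qquad I_n(\V F)\le\varepsilon(F_n^2+2F_n)+o(F_n)\ . \]
By the second formula,
\[ \E\Big|\int_0^{\tilde\tau_n}f(\xi_n(t))\,dt-F_n\Big|\le I_n(|\D F-f|)+I_n(\V F)^{1/2}\ . \]
Divide by $F_n$, which stays away from $0$, and let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

For functions of $b$ alone the assumptions are easy to check.

\begin{Proposition}\label{P2}
Let $h$ be tame and $H(b):=\sum_{j=2}^b h(j)$, with $H(1)=0$. Then
\begin{equation}\label{DH}
\D H=\mu h+O(H)\ ,\qquad \V H=O(H^2)\ .
\end{equation}
If in addition $H(b)\to\infty$ and $H(b)=o(\mu(b)h(b))$, then
\[ \int_0^{\tilde\tau_n}(\mu h)(N_n(t))\,dt\simone H(n)\ . \]
\end{Proposition}

\begin{proof}
By \eqref{tame} we have $bh(b)=O(H(b))$. It follows that, for $2\le k\le b$,
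\[ H(b)-H(b')=(k-1)h(b)+O\Big(\frac{k^2}{b^2}H(b)\Big)=O\Big(\frac kb\,H(b)\Big)\ . \]
Indeed, for $k\le b/2$ each of the $k-1$ summands of $H(b)-H(b')$ equals $h(b)(1+O(k/b))$, and for $k>b/2$ all terms are $O(H(b))$. Lemma \ref{L1} (i) now gives \eqref{DH}. Under the additional assumptions $f:=\mu h$ satisfies $\D H-f=o(f)$ and $\V H=o(fH)$ as $b\to\infty$, so Proposition \ref{P1} (a) applies.
\end{proof}

\section{Proof of Theorem 1}

Take $h=u$ in Proposition \ref{P2}, so that $\mu(b)h(b)=b$. By Lemma \ref{L1}, $u$ is tame, $H(b)=o(b)$ because $u(b)\to0$, and $H(b)\to\infty$ because $u(b)\ge u(2)/(b-1)$. Hence $\ell_n\simone H(n)$. As $u$ is decreasing, $H(n)$ differs from $\int_2^n u(x)\,dx$ by at most $u(2)$. \qed

\section{Proof of Theorem 2}

The next lemma says that each of $b$ lines has an expected remaining length of about $u(b)$.

\begin{Lemma}\label{L3}
Mark $m$ out of $b$ lines. Let $m'$ be the number of marked lines which are not among $k$ uniformly chosen lines, and let $J:=mu(b)-m'u(b')$. Then, uniformly in $0\le m\le b$,
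\begin{align}
\sum_k q_{b,k}\,\E_k[J]&=m+O(mu(b))\ ,\label{J1}\\
\sum_k q_{b,k}\,\E_k[J^2]&=O\big(m^2u(b)^2+mu(b)\big)\ ,\label{J2}\\
\sum_k q_{b,k}\,u(b')&=\lambda(b)u(b)+O(1)\ .\label{J3}
\end{align}
\end{Lemma}

\begin{proof}
Write $s:=k/b$, and omit the argument $b$ of $u,\lambda,\mu$. Since $1-s=(b'-1)/b$ and $\lambda\le\mu$, Lemma \ref{L1} (iii) gives
\begin{equation}\label{bounds}
0\le(1-s)u(b')\le u\ ,\qquad 0\le\frac{(k-1)\lambda}{\mu^2}\le\frac k\mu=su\ .
\end{equation}
We claim that
\begin{equation}\label{expand}
u(b')-u=O(su+s^2)\ ,\qquad u-(1-s)u(b')=\frac k\mu-\frac{(k-1)\lambda}{\mu^2}+O(s^2u)\ .
\end{equation}
For $s>1/2$ this follows from \eqref{bounds} and the boundedness of $u$. For $s\le1/2$, summing \eqref{step} and applying \eqref{tame} to $\lambda$ and $\mu$ gives
\[ u(b')-u=\frac{(k-1)\lambda}{\mu^2}\,(1+O(s))\ . \]
Both claims follow from this and \eqref{bounds}, since $u-(1-s)u(b')=su-(1-s)(u(b')-u)$.

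By Lemma \ref{L1} (i) we have $\sum_k q_{b,k}(su+s^2)=O(1)$, which proves \eqref{J3}. The variable $m'$ is hypergeometric, with mean $m(1-s)$ and variance at most $ms(1-s)$. Thus $\E_k[J]=m(u-(1-s)u(b'))$, and \eqref{J1} follows from \eqref{expand} and
\[ \sum_k q_{b,k}\Big(\frac k\mu-\frac{(k-1)\lambda}{\mu^2}\Big)=\frac{\mu+\lambda}\mu-\frac\lambda\mu=1\ . \]
Finally, \eqref{bounds} and \eqref{expand} show that $\E_k[J]=O(msu)$, and that the variance of $J$ is at most
\[ ms(1-s)u(b')^2\le mu\cdot su(b')=O\big(mu\,(su+s^2)\big)\ . \]
Summation gives \eqref{J2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Let $f(b,y):=y$ and $F(b,y):=yu(b)$, so that $F_n=n^2/\mu(n)$. Lemma \ref{L3} with $m=y$ gives
\[ \D F-f=O\big(u(b)f\big)\ ,\qquad \V F=O\big(u(b)f\,(F+1)\big)\ . \]
Hence $B_\varepsilon\subset\{(b,y):b\le K,\ y\ge1\}$ for some integer $K=K(\varepsilon)$. If $F_n\to\infty$, Proposition \ref{P1} (a) finishes the proof.

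(ii) Otherwise the monotone sequence $(b-1)u(b)$ is bounded, so $\mu(b)\ge c(b-1)^2$ for some $c>0$. We check condition (b). Clearly $F_n\ge u(2)$. By Jensen's inequality $v(t):=\E[N_n(t)]-1$ satisfies $v'\le-cv^2$, whence $v(t)\le1/(ct)$ for all $n$.

Fix $t>0$, and let $p_n$ be the probability that the line of leaf $n$ is still external in the $n$-coalescent at time $t$. By consistency and exchangeability, $p_n$ is non-increasing and equals $\E[N_n(t)]-\E[N_{n-1}(t)]$. So $\sum_n p_n<\infty$, and monotonicity gives $\E[\widehat N_{n,1}(t)]=np_n\to0$.

A visit to $B_\varepsilon$ up to time $t$ forces $N_n(t)\le K$, and a later one forces $\widehat N_{n,1}(t)\ge1$. For $n>K$ it follows that
\[ \Prob(\xi_n\text{ visits }B_\varepsilon)\le\Prob(N_{K+1}(t)\le K)+np_n\le\lambda(K+1)\,t+np_n\ . \]
Letting $n\to\infty$ and then $t\to0$ proves (b).
\end{proof}

\section{Proof of Theorem 3}

(i) From now on let $h:=\lambda u/\mu$, which is tame, and $H(b):=\sum_{j=2}^b h(j)$. By Lemma \ref{L2} and Karamata's theorem,
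\[ h(b)\sim\frac{L(b)}{L^*(b)^2}\ ,\qquad H(b)\sim\frac{bL(b)}{L^*(b)^2}\ ,\qquad \lambda(b)u(b)\sim\frac{bL(b)}{L^*(b)}\ . \]
In particular, as $L^*(b)\to\infty$,
\begin{equation}\label{cond}
H(b)\to\infty\qquad\text{and}\qquad H(b)=o(\lambda(b)u(b))\ .
\end{equation}
By monotonicity of $u$ and summation by parts,
\[ \int_2^n(u(x)-u(n))\,dx=\sum_{j=3}^n(j-2)\big(u(j-1)-u(j)\big)+O(1)\sim H(n)\ , \]
because by \eqref{step} the $j$-th summand is asymptotic to $h(j)$. It remains to prove $\check\ell_n\simone H(n)$.

(ii) Proposition \ref{P2} and \eqref{cond} give
\[ A_n:=\int_0^{\tilde\tau_n}(\lambda u)(N_n(t))\,dt\simone H(n)\ . \]
We show that $\check\ell_n+A_n\simone2H(n)$; subtraction then yields the claim. Let $z:=b-y$ be the number of internal lines, and put
\[ f:=z+\lambda(b)u(b)\ ,\qquad F:=2H(b)+zu(b)\ , \]
so that $F_n=2H(n)$. Every merger creates one new internal line. It therefore lowers $F$ by
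\[ 2(H(b)-H(b'))+J-u(b')\ , \]
where $J$ is taken from Lemma \ref{L3} with $m=z$. Using \eqref{DH}, Lemma \ref{L3}, $u(b')^2\le u(2)u(b')$ and $F\ge2H(2)>0$, we obtain
\begin{align*}
\D F&=2\lambda u+z-\lambda u+O(H+zu+1)=f+O(F)\ ,\\
\V F&=O(H^2+z^2u^2+zu+\lambda u+1)=O(F^2+f)\ .
\end{align*}
By \eqref{cond} and $u(b)\to0$, we have $F\to\infty$ and $F=o(f)$ as $b\to\infty$, uniformly in $y$. Hence $\D F-f=o(f)$ and $\V F=o(fF)$, and Proposition \ref{P1} (a) gives $\check\ell_n+A_n\simone2H(n)$. \qed

\section{Proof of Theorem 4}

The claim for $a=1$ follows from Theorem \ref{T2} and Lemma \ref{L2}. For $a\ge2$ we keep the sequence $H$ of Section 6, which is increasing and regularly varying with index 1.

(i) Fix $0<x<1$. Delete each leaf with probability $x$, independently of the other leaves and of the tree. Let $S$ be the set of remaining leaves and $\check\ell_S$ the internal length of the tree which they span. For $|S|\le1$ we put $\check\ell_S=H(|S|)=0$. By consistency and Theorem \ref{T3},
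\[ \E\big|\check\ell_S-H(|S|)\big|\le\max_{2\le m\le n}\E\big|\check\ell_m-H(m)\big|=o(H(n))\ . \]
Also $H(|S|)/H(n)$ is at most 1 and tends to $1-x$ in probability. Consequently
\[ \check\ell_n-\check\ell_S\simone xH(n)\ . \]

(ii) Let $U_n$ be the total length of those internal branches of the full tree which carry at most one leaf from $S$. The other internal branches make up $\check\ell_S$, together with the path from the root of the subtree to the root of the full tree. So $U_n$ differs from $\check\ell_n-\check\ell_S$ by at most $\tilde\tau_n$. Any two given lines merge at rate $\lambda_{2,2}$, whence $\Prob(\tilde\tau_n>t)\le ne^{-\lambda_{2,2}t}$ and $\E[\tilde\tau_n]=O(\log n)=o(H(n))$. Thus $U_n\simone xH(n)$.

A branch of order $a\ge2$ contributes to $U_n$ with probability
\[ \varphi_a(x):=x^a+a(1-x)x^{a-1}=ax^{a-1}-(a-1)x^a\ . \]
Conditional expectation given the tree is a contraction in $L_1$, so
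\begin{equation}\label{gen}
\sum_{a\ge2}\varphi_a(x)\,\frac{\widehat\ell_{n,a}}{H(n)}\to x\quad\text{in }L_1\ .
\end{equation}

(iii) It remains to compare coefficients. With $c_a:=1/(a(a-1))$, the series $\sum_{a\ge2}c_a\varphi_a(x)$ telescopes to $x$. Hence $R_{n,a}:=\widehat\ell_{n,a}/H(n)-c_a$ satisfies $\sum_{a\ge2}\varphi_a(x)R_{n,a}\to0$ in $L_1$, for every $0<x<1$. Since $\widehat\ell_{n,a}\le\check\ell_n$, there is a constant $C$ with $\E|R_{n,a}|\le C$ for all $n,a\ge 2$.

Let $a\ge2$, and suppose inductively that $\E|R_{n,j}|\to0$ for $2\le j<a$. From $x^{j-1}\le\varphi_j(x)\le jx^{j-1}$ we get
\[ x^{a-1}\limsup_{n\to\infty}\E|R_{n,a}|\le C\sum_{j>a}jx^{j-1}\ . \]
Dividing by $x^{a-1}$ and letting $x\to0$ gives $\E|R_{n,a}|\to0$, which is the assertion. \qed

\paragraph{Remark.} The same argument covers exponents $1<\alpha<2$. In this case Lemma \ref{L2}, \eqref{step} and Karamata's theorem give $\lambda(b)u(b)\sim(\alpha-1)b$ and $H(n)\sim\frac{\alpha-1}{2-\alpha}\,n^2/\mu(n)$, which varies regularly with index $2-\alpha$. So \eqref{cond} holds, and part (ii) of Section 6 yields $\check\ell_n\simone H(n)$. The limit in \eqref{gen} becomes
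\[ 1-(1-x)^{2-\alpha}=\sum_{a\ge2}\frac{(2-\alpha)\Gamma(a+\alpha-2)}{\Gamma(\alpha)\,a!}\,\varphi_a(x)\ , \]
where the identity follows by differentiation from $\varphi_a'(x)=a(a-1)x^{a-2}(1-x)$. Step (iii) with these coefficients, and Theorem \ref{T2} for $a=1$, give
\[ \widehat\ell_{n,a}\simone\frac{\Gamma(a+\alpha-2)}{\Gamma(\alpha-1)\,a!}\,\frac{n^2}{\mu(n)}\ ,\quad a\ge1\ . \]
In the sense of $L_1$-convergence, this extends the site frequency spectrum of \cite{BBL14} to arbitrary slowly varying $L$, as conjectured in \cite{DK}.

\end{document}
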